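\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\newtheorem{constru}[thm]{Construction}

\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\title{Long paths with few colors in edge-colored tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every $r$-coloring of the edges of an $n$-vertex tournament contains a directed path on $n^{1/\lceil r/s\rceil}$ vertices that uses at most $s$ colors. Wagner improved this to the optimal $n^{s/r}$ for colorings without rainbow triangles, and conjectured that for transitive tournaments no such assumption is needed. For many parameters, starting with $r=5$ and $s=3$, no polynomial improvement of the trivial bound was known for general colorings, even of transitive tournaments.

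We show that for transitive tournaments the trivial exponent is correct only when $s$ divides $r$. If $\theta=\lceil r/s\rceil-r/s$ is positive, then every $r$-coloring contains a path with at most $s$ colors on $n^{1/\gamma}$ vertices, where $\gamma=\lceil r/s\rceil-c\,\theta/\log(2/\theta)$ and $c>0$ is an absolute constant. The saving in $\gamma$ cannot exceed $\theta$, so it is optimal up to a factor $O(\log(2/\theta))$. For $s\geq 3$ we obtain a saving of the same order in every tournament. The main new tool is a lemma that inflates an ordered packing of rectangles from a staircase to a square.
\end{abstract}

\section{Introduction}

Call a path in an edge-colored tournament \emph{$s$-colored} if its edges use at most $s$ colors. All our paths are directed, and their length is their number of vertices. Loh \cite{loh} asked for the largest number $f(n,r,s)$ such that every $r$-coloring of the transitive tournament on $n$ vertices has an $s$-colored path of length $f(n,r,s)$. The case $r=2$, $s=1$ is the Erd\H{o}s--Szekeres theorem on monotone subsequences. In this paper we determine exactly when the Erd\H{o}s--Szekeres argument gives the right exponent. In all other cases we determine, up to a logarithmic factor, by how much it can be improved.

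\subsection{Loh's question for transitive tournaments}

Merging the colors into $\lceil r/s\rceil$ groups gives $f(n,r,s)\geq n^{1/\lceil r/s\rceil}$, and Construction~\ref{digits} gives $f(n,r,s)\leq n^{s/r}$ for perfect $r$-th powers $n$. The two bounds agree when $s$ divides $r$. Wagner \cite{wagner} conjectured that the upper bound is always the truth, and he proved this for colorings in which no triangle has three different colors.

\begin{thm}[Wagner, \cite{wagner}]\label{wagnerthm}
Let $s\leq r$. If an $r$-coloring of an $n$-vertex tournament has no rainbow triangle, then it has an $s$-colored path of length at least $n^{s/r}$.
\end{thm}

His proof finds an $s$-colored subgraph of large chromatic number. For general colorings this approach never beats the trivial exponent, as Construction~\ref{polys} shows. Work on general colorings has concentrated on $r=3$, $s=2$; see \cite{loh,twy,gl}. Loh gained a slowly growing factor using the triangle removal lemma, and the first polynomial gain is due to Gowers and Long.

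\begin{thm}[Gowers--Long, \cite{gl}]\label{glthm}
There is $\delta>0$ such that $f(n,3,2)\geq n^{1/2+\delta}$.
\end{thm}

According to Lin and Niu \cite{linniu}, Heugh has recently announced a proof of the sharp bound $f(n,3,2)\geq n^{2/3}$. An inequality of Sawin and Tao (see \cite{fsw}) implies $f(n,r,s)\geq n^{2s/r-1}$, which improves on the trivial bound when $s>3r/4$. By merging colors and using Observation~\ref{reduce}, these results give a polynomial gain when the remainder of $r$ modulo $s$ is positive and at most $s/2$. They give nothing for larger remainders. In particular, we know of no earlier polynomial improvement on $\sqrt n$ anywhere in the range $r/2<s<2r/3$.

Our first result covers all parameters. Throughout, logarithms are natural, and when $s$ does not divide $r$ we write
\[
\theta=\lceil r/s\rceil-r/s\qquad\text{and}\qquad \eps=\frac{\theta}{4000\log(2/\theta)}.
\]

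\begin{thm}\label{transitive}
Suppose that $s<r$ and $s$ does not divide $r$. Every $r$-coloring of the transitive tournament on $n$ vertices has an $s$-colored path of length at least $n^{1/(\lceil r/s\rceil-\eps)}$.
\end{thm}

By Construction~\ref{digits}, the saving $\eps$ cannot be replaced by anything larger than $\theta$. For example, when $r=2s-1$ the correct exponent lies between $\frac12+\Omega\big(\frac1{s\log s}\big)$ and $\frac12+\frac1{4s-2}$.

\subsection{Arbitrary tournaments}

Theorem~\ref{wagnerthm} does not require transitivity. For general colorings of general tournaments much less is known. Here the bound $n^{s/r}$ is false already for $r=3$, $s=2$; see \cite{gl,fsw}. Fox, Sudakov and Wigderson treated paths that avoid one color out of many.

\begin{thm}[Fox--Sudakov--Wigderson, \cite{fsw}]
Every $r$-coloring of an $n$-vertex tournament has an $(r-1)$-colored path of length at least $c_rn^{1-O(1/\sqrt{\log r})}$, where $c_r>0$ depends only on $r$.
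\end{thm}

They asked for an extension to other values of $s$. We obtain a power saving for every $s\geq3$ that does not divide $r$, again of optimal order up to the logarithmic factor.

\begin{thm}\label{general}
Fix $3\leq s<r$ such that $s$ does not divide $r$. Every $r$-coloring of an $n$-vertex tournament has an $s$-colored path of length $\Omega\big(n^{1/(\lceil r/s\rceil-\eps/5)}\big)$.
\end{thm}

We do not prove Wagner's conjecture, which is Theorem~\ref{transitive} with $\theta$ in place of $\eps$. Our argument also does not apply to $2$-colored paths in non-transitive tournaments.

Let us explain the idea behind Theorem~\ref{transitive}. For $r/2<s<r$, the trivial bound comes from two sets of $s$ colors that together contain every color. The longest paths in these two sets assign disjoint rectangles in a square to the vertices. One would like to cut the vertex set into an early and a late part and use induction, as in \cite{fsw}. But the two parts occupy staircase-shaped regions, and passing to their bounding boxes loses far more than we hope to gain. Lemma~\ref{inflate} shows that a staircase can be inflated to a square with no loss at all. This makes the cut free, and so even a small gain at each step accumulates to a power of $n$. The gain comes from comparing about $1/\theta$ pairs of color sets that have one member in common.

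\section{The proof of Theorem \ref{general}}

In this section we assume Theorem~\ref{transitive} and use it to prove Theorem~\ref{general}. We need two classical results.

\begin{thm}[Gallai--Hasse--Roy--Vitaver, see \cite{gallai}]\label{ghrv}
An oriented graph with no path of length greater than $\ell$ has chromatic number at most $\ell$.
\end{thm}

\begin{thm}[Mader, \cite{mader}]\label{maderthm}
A graph of average degree at least $4d$ has a $d$-connected subgraph.
\end{thm}

If a complete graph on $n$ vertices is the union of $t$ graphs, then one of them has chromatic number at least $n^{1/t}$. So by Theorem~\ref{ghrv}, if $t$ sets together contain all the colors of an $n$-vertex tournament, then some path of length at least $n^{1/t}$ has all its colors in one of these sets. We call this the \emph{trivial bound}.

\begin{obs}\label{reduce}
It suffices to prove Theorems~\ref{transitive} and~\ref{general} for $s<r<2s$.
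\end{obs}

\begin{proof}
Let $r>2s$, and let $\ell$ be the length of a longest $s$-colored path. By Theorem~\ref{ghrv}, some $n/\ell$ vertices span no edge with one of the last $s$ colors. Replacing $r$ by $r-s$ lowers $\lceil r/s\rceil$ by one and does not change $\theta$, so we may use induction on $r$.
\end{proof}

The next lemma says that a tournament with few cyclic triangles on each edge is transitive apart from short edges.

\begin{lemma}\label{span}
Let $K\geq1$, and suppose that each edge of a tournament lies in at most $K$ cyclic triangles. Number the vertices in order of non-increasing out-degree. Then the numbers of the two ends of any backward edge differ by at most $10K$.
\end{lemma}

\begin{proof}
For every edge $x\to y$ we have
\begin{equation}\label{degrees}
d^+(x)-d^+(y)=1+|\{w:x\to w\to y\}|-|\{w:y\to w\to x\}|,
\end{equation}
and the last term counts the cyclic triangles on this edge. Fix a backward edge, and let $Y$ consist of its ends and the vertices between them. By \eqref{degrees}, the out-degrees of any two vertices of $Y$ differ by less than $K$. By \eqref{degrees} again, for each edge $x\to y$ inside $Y$ there are at most $2K$ vertices $w$ with $x\to w\to y$. Counting each transitive triangle by the edge from its source to its sink, and each cyclic triangle by any of its edges, we get $\binom{|Y|}{3}\leq 3K\binom{|Y|}{2}$. Hence $|Y|-1\leq 9K+1$.
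\end{proof}

The idea of building $3$-colored paths out of cyclic triangles is taken from \cite{fsw}. We will need many such paths, with prescribed ends.

\begin{proof}[Proof of Theorem \ref{general}]
Assume that $s<r<2s$ and that $n$ is large, and let $\ell$ be the length of a longest $s$-colored path. Write $x\gtrsim y$ if $x\geq y/(\log n)^C$ for some $C$ depending only on $r$.

Let $K$ run down through the powers of two that are at most $n$. At each stage take a maximal matching among the edges that lie in at least $K$ cyclic triangles of the current tournament. If it has at least $n/(8\log_2 n)$ edges, call it $M$ and stop. Otherwise delete its vertices and continue. If we never stop, put $K=1$. In either case at least $n/2$ vertices remain, and each remaining edge lies in fewer than $2K$ cyclic triangles. From now on we work in the remaining tournament, numbered as in Lemma~\ref{span}. The ends of each backward edge are then at distance at most $20K$.

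Each residue class modulo $21K$ spans a transitive tournament, so Theorem~\ref{transitive} gives
\begin{equation}\label{smallK}
\ell^{2-\eps}\geq n/(42K).
\end{equation}
For large $K$ we use a different bound.

\begin{claim}\label{largeK}
We have $\ell^2\gtrsim nK^{1/3}$.
\end{claim}

\begin{proof}[Proof of claim]
The trivial bound gives $\ell^2\geq n$, so we may assume that $K$ exceeds a large fixed power of $\log n$. In particular the process stopped, and $|M|\gtrsim n$.

Split the vertices into consecutive blocks of $40K$ vertices, the last one possibly shorter. The \emph{window} of a block is its union with the neighboring blocks. In a cyclic triangle the last vertex reaches the first in at most two steps, so they are at distance at most $40K$. Hence all cyclic triangles on an edge lie in the window of the block containing its tail. There are $\gtrsim n/K$ blocks that each contain $\gtrsim K$ tails of edges of $M$. Keep those in the most popular residue class of blocks modulo $4$. Their windows are disjoint, and all edges between two of these windows point forward.

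Fix one of these blocks. Select each edge of $M$ with its tail in the block independently with probability $1/2$. Form a bipartite graph whose left vertices are the selected edges, and whose right vertices are the vertices of the window that lie on no selected edge. Join $e$ to $w$ if they form a cyclic triangle. There are $\gtrsim K^2$ candidate pairs $(e,w)$, and each is present with probability at least $1/4$. So we can fix the selection, and a set $Q$ of three colors, such that $\gtrsim K^2$ edges of the bipartite graph come from triangles colored within $Q$. The graph has at most $160K$ vertices, so by Theorem~\ref{maderthm} these edges contain a $d$-connected subgraph. Here $d\gtrsim K$ can be taken to be the same for all blocks, and $d\geq2$. Let $Y$ be the set of right vertices of this subgraph, so that $|Y|\geq d$.

Any two distinct $x,y\in Y$ are joined in the subgraph by an undirected path with at least $d$ vertices. Indeed, we can greedily grow a path with $d-1$ vertices from $x$ that avoids $y$, and then use $d$-connectivity to continue it to $y$. If $w,e,w'$ are consecutive on this path and $e$ is the edge $u\to v$, then $w\to u\to v\to w'$. So the window contains a directed path from $x$ to $y$ of length at least $d$, colored within $Q$. By passing to a constant fraction of the windows, we may assume that $Q$ is the same for all of them.

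Cover the $r$ colors by three sets, each consisting of one color from $Q$ and $\min\{s-1,r-3\}$ colors outside $Q$. By the trivial bound, each set $Y$ contains a path of length at least $d^{1/3}>1$ colored within one of the three sets. By passing to a third of the windows, we may assume that this is always the same set $S'$. Let $S$ consist of $Q$ and the colors outside $S'$. Since $\min\{s-1,r-3\}\geq r-s$, both $S$ and $S'$ have at most $s$ elements.

We are left with $m\gtrsim n/K$ windows. The $i$-th contains two paths with the same first vertex $x_i$ and the same last vertex $y_i$. One is colored within $S$ and has length at least $d$, and the other is colored within $S'$ and has length at least $d^{1/3}$. Give the pair $i<j$ the type $S$ if the color of $y_i\to x_j$ is in $S$, and the type $S'$ otherwise. Let $t$ and $t'$ be the greatest lengths of increasing sequences whose consecutive pairs all have type $S$ and $S'$ respectively. The Erd\H{o}s--Szekeres argument gives $tt'\geq m$. Joining up the paths along these two sequences, we get $\ell^2\geq (td)(t'd^{1/3})\gtrsim nK^{1/3}$.
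\end{proof}

Multiplying \eqref{smallK} by the cube of the bound in Claim~\ref{largeK} gives $\ell^{8-\eps}\gtrsim n^4$. Hence $\ell^{2-\eps/5}\geq n$ for large $n$, as required.
\end{proof}

We end this section with the two constructions mentioned in the introduction. The first is folklore; see \cite{loh,wagner}. The second extends a remark in \cite{wagner} about the case $r=3$, $s=2$.

\begin{constru}\label{digits}
Order $[m]^r$ lexicographically, and color each pair by the first position in which it differs. Along a path colored within $S$, the restrictions of the vertices to $S$ increase lexicographically. So every $s$-colored path has length at most $m^s$.
\end{constru}

\begin{constru}\label{polys}
Let $t=\lceil r/s\rceil$, let $p\geq\binom rs$ be prime, and assign distinct points $x_S\in\mathbb F_p$ to the $s$-sets $S$ of colors. The vertices are the $n=p^t$ polynomials over $\mathbb F_p$ of degree less than $t$. Two of them agree at no more than $t-1$ of the points $x_S$, and the corresponding sets $S$ miss some color. Give their edge such a color. Evaluation at $x_S$ is then a proper vertex coloring of the graph of edges with colors in $S$. So every $s$-colored subgraph has chromatic number at most $n^{1/\lceil r/s\rceil}$.
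\end{constru}

\section{Proof of Theorem \ref{transitive}}

Theorem~\ref{transitive} follows from a stronger statement about sequences of vectors.

\begin{thm}\label{vectors}
Let $k\geq2$, let $V$ be a finite linearly ordered set, and let $a_0,a_1,\dots,a_k:V\to[\ell]$. Suppose that for all $u<v$ at least one of the following holds:
\begin{enumerate}[(i)]
\item $a_j(u)<a_j(v)$ for every $j\in[k]$;
\item $a_0(u)<a_0(v)$, and $a_j(u)<a_j(v)$ for some $j\in[k]$.
\end{enumerate}
Then $|V|\leq \ell^{\,2-1/(2000k\log k)}$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{transitive}]
By Observation~\ref{reduce} we may assume that $s<r<2s$, so that $\theta=(2s-r)/s$. Let $k=\lceil1/\theta\rceil$, and note that $2\leq k\leq 2/\theta$. Fix a set $S_0$ of $s$ colors and split it into parts $C_1,\dots,C_k$ of size at most $2s-r$. For $j\in[k]$, let $S_j$ consist of $C_j$ and the $r-s$ colors outside $S_0$, so that $|S_j|\leq s$. For $0\leq j\leq k$, let $a_j(v)$ be the length of a longest path that ends at $v$ and is colored within $S_j$. An edge with a color outside $S_0$ satisfies (i), and any other edge satisfies (ii). So if $\ell$ is the length of a longest $s$-colored path, Theorem~\ref{vectors} gives $n\leq\ell^{2-\eps}$.
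\end{proof}

The main ingredient in the proof of Theorem~\ref{vectors} is a geometric lemma. Gowers and Long \cite{gl} earlier used a continuous relaxation of such problems to find constructions. All intervals below are closed and have positive length. We write $A\preceq A'$ if $\max A\leq\min A'$, and $|\cdot|$ denotes length or area. The \emph{shadow} of a rectangle $A\times B\subseteq[0,1]^2$ is $[0,\max A]\times[0,\max B]$.

\begin{lemma}\label{inflate}
Let $R_i=A_i\times B_i$, $i\in[m]$, be rectangles in $[0,1]^2$ such that for all $i<j$ we have $A_i\preceq A_j$ or $B_i\preceq B_j$. Let $D$ be the union of their shadows, let $p_1,\dots,p_m$ be positive with sum $1$, and let $0<\delta<1$. Then there are rectangles $R_i'=A_i'\times B_i'$ in $[0,1]^2$ such that
\begin{equation}\label{preserve}
A_i\preceq A_j\ \Rightarrow\ A_i'\preceq A_j'\qquad\text{and}\qquad B_i\preceq B_j\ \Rightarrow\ B_i'\preceq B_j'\qquad\text{for all }i<j,
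\end{equation}
and
\[
\sum_ip_i\log|R_i'|\geq\sum_ip_i\log|R_i|-(1-\delta)\log|D|.
\]
\end{lemma}

\begin{proof}
For a family $(R_i')$ satisfying \eqref{preserve}, with union of shadows $D'$, let
\[
\Phi=\sum_ip_i\log|R_i'|-(1-\delta)\log|D'|=\sum_ip_i\log\frac{|R_i'|}{|D'|}+\delta\log|D'|.
\]
No term on the right is positive, so a lower bound on $\Phi$ keeps $|D'|$ and all the $|R_i'|$ away from zero. By compactness, $\Phi$ attains its maximum. It is enough to show that a maximizing family has $|D'|=1$. From now on we drop the primes and let $R_i$ and $D$ refer to such a family. By \eqref{preserve}, it still satisfies the hypothesis of the lemma.

The lines through the sides of the rectangles cut the unit square into a grid of cells. Define
\[
\rho=\sum_i\frac{p_i}{|R_i|}\mathbf 1_{R_i}-\frac{1-\delta}{|D|}\mathbf 1_D,\qquad G(x,y)=\iint_{[x,1]\times[y,1]}\rho .
\]
The function $\rho$ is constant inside each cell, so $G$ is linear on each segment between neighboring grid points. Also $G(0,0)=\delta$.

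Call a grid point $(x,y)$ with $0<x<1$ and $y<1$ \emph{horizontally free} if
\begin{enumerate}[(a)]
\item there is no $i$ such that $x$ is an endpoint of $A_i$ and $\min B_i<y<\max B_i$;
\item there are no $i<j$ with $\max A_i=x=\min A_j$ and $\min B_j<y\leq\min B_i$;
\item either $y=0$, or the cell to the lower right of $(x,y)$ lies in $D$.
\end{enumerate}
Define \emph{vertically free} by exchanging the two coordinates.

Let $(x,y)$ be horizontally free and let $t>0$ be small. For each $i$ with $\min B_i\geq y$, move any endpoint of $A_i$ that equals $x$ to $x+t$. By (b), the new family still satisfies \eqref{preserve}. If $y^-$ and $y^+$ are the heights of $D$ just to the left and just to the right of $x$, then $|D|$ grows by at most $t(y^--y^+)$, and $y^+\geq y$ by (c). By (a), each side of a rectangle on the vertical line through $x$ either lies above height $y$ and has moved, or lies below height $y$ and has not. Hence $\Phi$ increases by at least
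\[
t\int_y^1\big(\rho(x^-,z)-\rho(x^+,z)\big)\,dz-O(t^2).
\]
By maximality the integral is at most zero. This says that the slope of $G(\cdot,y)$ does not increase at $x$. In other words, $G$ is horizontally concave at $(x,y)$. In the same way, $G$ is vertically concave at each vertically free point.

\begin{claim}\label{concave}
At each grid point in the interior of the square, $G$ is horizontally or vertically concave.
\end{claim}

\begin{proof}[Proof of claim]
Let $NW,NE,SW,SE$ be the four cells around the point $(x,y)$. If $NW$ is not in $D$, then $G(\cdot,y)$ vanishes near $x$ and we are done. The same applies to $SE$ and $G(x,\cdot)$. So assume that both cells lie in $D$, which gives (c) in both directions.

For a cell $C$, let $\tau(C)$ be the least $i$ such that $C$ lies in the shadow of $R_i$, or $\infty$ if there is none. The function $\tau$ does not decrease when we move up or to the right. By the hypothesis on the rectangles, it equals $i$ on the cells of $R_i$. By symmetry we may assume that $\tau(SE)\leq\tau(NW)$.

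If $\max A_i=x$ and $\min B_i\geq y$, then $i\geq\tau(NW)$. If $\min A_j=x$ and $\min B_j<y$, then $j\leq\tau(SE)$. For any such $i$ and $j$ we therefore have $j\leq i$, so (b) holds. If (a) holds too, then the point is horizontally free.

If (a) fails for $R_i$, then $R_i$ contains both $SW$ and $NW$, or both $SE$ and $NE$. Since
\[
\tau(SW)\leq\tau(SE)\leq\tau(NW)\leq\tau(NE),
\]
either case forces $\tau(SE)=\tau(NW)$. So the vertical version of (b) holds, by the argument above. A rectangle violating the vertical version of (a) would contain both upper cells or both lower cells. It would then share a cell with $R_i$, and so be equal to $R_i$. This is impossible, because $y$ is not an endpoint of $B_i$. Hence the point is vertically free.
\end{proof}

Let $\Gamma(x,y)=G(x,y)-\delta(1-x)(1-y)$. All grid points $(x,0)$ with $0<x<1$ are horizontally free, so $G(\cdot,0)$ is concave and $\Gamma\geq0$ on the bottom side of the square. The same holds on the left side, and $\Gamma=0$ on the other two sides.

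Suppose that the minimum of $\Gamma$ over the grid points is negative. Among the grid points attaining it, choose one with $x+y$ as large as possible. This point is interior. Since $G-\Gamma$ is linear on every grid line, Claim~\ref{concave} shows that the value of $\Gamma$ there is at least a weighted average, with positive weights, of its values at two opposite neighbors. Both neighbors then attain the minimum, contrary to our choice. So $\Gamma\geq0$ at all grid points.

In particular, $G$ is positive at the lower left corner of the top right cell. So $\rho$ is positive on this cell, the cell lies in $D$, and $|D|=1$.
\end{proof}

Now fix $V$ and $a_0,\dots,a_k$ as in Theorem~\ref{vectors}. We write $H$ for Shannon entropy and $I$ for mutual information. A \emph{$j$-arrangement} of a subset of $V$ assigns an interval $A(u)\subseteq[0,1]$ to each of its elements, so that $A(u)\preceq A(u')$ whenever $u<u'$ and $a_j(u)<a_j(u')$. For a random element $v$ of $V$, let
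\[
H_j(v)=\inf_A\ \E\log\frac1{|A(v)|},
\]
where $A$ ranges over the $j$-arrangements of the support of $v$. This is K\"orner's graph entropy \cite{korner} of a partial order, which was applied to sorting in \cite{kahnkim}; for its description by intervals see \cite{cfjjm}. We will only use the definition. The arrangement $A(u)=[(a_j(u)-1)/\ell,\,a_j(u)/\ell]$ shows that $0\leq H_j(v)\leq\log\ell$.

For a random variable $W$ with finitely many values, $H_j(v\mid W)$ denotes the average over $w\sim W$ of $H_j$ applied to the law of $v$ given $W=w$. Restricting an arrangement shows that $H_j(v\mid W)\leq H_j(v)$. The next two lemmas give better bounds.

\begin{lemma}\label{cut}
Let $w\in V$, and let $U$ be the indicator of the event $v>w$. Then for each $j\in[k]$,
\[
H_0(v\mid U)+H_j(v\mid U)\leq H_0(v)+H_j(v)-H(U).
\]
\end{lemma}

\begin{proof}
We may assume that $U$ is not constant. Take a $0$-arrangement $A$ and a $j$-arrangement $B$ of the support of $v$, and put $R_u=A(u)\times B(u)$. By (i) and (ii), for all $u<u'$ we have $A(u)\preceq A(u')$ or $B(u)\preceq B(u')$. Let $D_0$ be the union of the shadows of the $R_u$ with $u\leq w$, and let $D_1$ be the union of the rectangles $[\min A(u),1]\times[\min B(u),1]$ with $u>w$. These two sets overlap in area zero, so $|D_0|+|D_1|\leq1$.

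Apply Lemma~\ref{inflate} to the rectangles with $u\leq w$, with the conditional law of $v$ as weights. Apply it also to the rectangles with $u>w$, after rotating the square by $180^\circ$ and reversing the order. By \eqref{preserve}, the sides of the new rectangles form $0$-arrangements and $j$-arrangements of the two parts. Letting $\delta\to0$, we get
\[
H_0(v\mid U)+H_j(v\mid U)\leq\E\log\frac1{|R_v|}+\E\log|D_U|\leq \E\log\frac1{|R_v|}-H(U),
\]
where the last step is Jensen's inequality. Now take the infimum over $A$ and $B$.
\end{proof}

\begin{lemma}\label{rescale}
Let $A$ be a $j$-arrangement of the support of $v$. Let $X$ be a random variable that, given $v$, is uniform on $A(v)$, and let $W$ be any random variable with finitely many values. Then
\[
H_j(v\mid W)\leq\E\log\frac1{|A(v)|}-I(W;X)+I(W;X\mid v).
\]
\end{lemma}

\begin{proof}
Let $f_w$ be the density of $X$ given $W=w$, and let $g_{u,w}$ be its density given $v=u$ and $W=w$. The distribution function of $f_w$ is continuous and non-decreasing. It therefore maps $A$ to a $j$-arrangement of the conditional support of $v$, in which $u$ gets an interval of length $\int_{A(u)}f_w>0$. As $g_{u,w}$ is supported on $A(u)$, Jensen's inequality gives
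\[
-\log\int_{A(u)}f_w\leq\int g_{u,w}\log\frac{g_{u,w}}{f_w}.
\]
Averaging over $u$ and $w$ and using the chain rule, we get
\[
H_j(v\mid W)\leq I(v;X\mid W)=I(v;X)-I(W;X)+I(W;X\mid v).
\]
Finally, $I(v;X)\leq\E\log(1/|A(v)|)$, because a random variable with values in $[0,1]$ has differential entropy at most zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vectors}]
Let $\eta=1/(600k\log k)$. For a random element $v$ of $V$, define
\[
\Psi(v)=H_0(v)+\frac{1+\eta}{k}\sum_{j=1}^kH_j(v)-\Big(1+\frac{2\eta}3\Big)H(v).
\]
Define $\Psi(v\mid W)$ by conditioning every term on $W$. Let $\psi$ be the infimum of $\Psi$ over all laws on $V$, which is finite.

\begin{claim}\label{bounded}
We have $\psi\geq-200$.
\end{claim}

\begin{proof}[Proof of claim]
Let $0<\xi<1$ be sufficiently small in terms of $k$, and choose $v$ with $\Psi(v)<\psi+\xi$. Since $\Psi(v\mid W)\geq\psi$, every $W$ with finitely many values satisfies
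\begin{equation}\label{nogain}
\Psi(v)-\Psi(v\mid W)<\xi.
\end{equation}

Suppose first that $v$ takes some value with probability $q\geq1/100$, and let $W$ be the indicator of this value. Conditioning on $W$ increases no $H_j$, and it lowers $H$ by at most $\log2$. Since $\Psi$ vanishes on point masses, we get
\[
\psi+\xi>\Psi(v)\geq\Psi(v\mid W)-1\geq(1-q)\psi-1.
\]
Hence $\psi>-2/q\geq-200$. We may therefore assume that every value of $v$ has probability less than $1/100$, and we will contradict \eqref{nogain}.

For $0\leq j\leq k$, choose a $j$-arrangement $A_j$ of the support of $v$ with $\E\log(1/|A_j(v)|)\leq H_j(v)+\xi$. Given $v$, let $X_0$ be uniform on $A_0(v)$. Let $Z$ be uniform on $[0,1]$ and independent of $(v,X_0)$, and put
\[
X_j=\min A_j(v)+Z\,|A_j(v)|\qquad\text{for }j\in[k].
\]
Let $c_j$ be a median of $X_j$, and let $Y_j$ be the indicator of the event $X_j>c_j$, which has probability exactly $1/2$. Let $\mu$ be the probability that $Y_1,\dots,Y_k$ are not all equal.

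\medskip\noindent\emph{Case 1: $\mu\leq1/20$.} Let $w$ be the last element for which the event $v=w$, $Y_1=\dots=Y_k=0$ has positive probability. It exists because $\mu<1/2$. If $u<w$ is in the support of $v$, then by (i) and (ii) some $j\in[k]$ has $\max A_j(u)\leq\min A_j(w)\leq c_j$. So the $Y_j$ cannot all equal $1$ when $v<w$.

Let $U$ be the indicator of the event $v>w$. If the $Y_j$ are all equal and $v\neq w$, then almost surely they equal $U$. Hence $\P(Y_j\neq U)\leq0.06$ for each $j\in[k]$. The binary entropy of $0.06$ is less than $0.33\log2$, so
\[
I(U;X_j)\geq I(U;Y_j)=\log2-H(Y_j\mid U)\geq0.67\log2.
\]
As $U$ is a function of $v$, Lemma~\ref{rescale} shows that $\Delta_j:=H_j(v)-H_j(v\mid U)$ is at least $0.67\log2-\xi$ for $j\in[k]$. With $\Delta_0$ defined in the same way, Lemma~\ref{cut} gives $\Delta_0+\Delta_j\geq H(U)$. Therefore
\[
\Psi(v)-\Psi(v\mid U)=\frac1k\sum_{j=1}^k\big(\Delta_0+\Delta_j-H(U)\big)+\frac\eta k\sum_{j=1}^k\Big(\Delta_j-\frac23H(U)\Big)\geq\eta\Big(\frac{\log2}{300}-\xi\Big).
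\]
For small $\xi$ this contradicts \eqref{nogain}.

\medskip\noindent\emph{Case 2: $\mu>1/20$.} Condition on $X_0=x$, where $x$ is not an endpoint of any interval of $A_0$. If $u<u'$ are possible values of $v$, then $A_0(u)$ and $A_0(u')$ overlap, so (ii) fails for this pair. Hence (i) holds, and $A_j(u)\preceq A_j(u')$ for all $j\in[k]$. Thus $X_1,\dots,X_k$ are all non-decreasing functions of the pair $(v,Z)$ in lexicographic order, and the events $Y_j=1$ are nested. Writing $q_j=\P(Y_j=1\mid X_0)$, we conclude that
\[
\mu=\E\Big(\max_jq_j-\frac12\Big)+\E\Big(\frac12-\min_jq_j\Big).
\]
One of the two terms exceeds $1/40$. We assume that it is the first, since otherwise we can use $1-Y_j$ in place of $Y_j$ below.

Let $W\in[k]$ be the least index that maximizes $q_j$. Put $d_j=\P(Y_j=1\mid W=j)-1/2$, with $d_j=0$ if $\P(W=j)=0$. Then $\E\,d_W>1/40$. By Pinsker's inequality and convexity,
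\[
\sum_{j=1}^kI(W;X_j)\geq\sum_{j=1}^kI(W;Y_j)\geq\sum_{j=1}^k2\,\P(W=j)\,d_j^2\geq\frac1{800}.
\]
The variable $W$ is a function of $X_0$. So $I(W;X_j\mid v)=0$ for $j\in[k]$, while
\[
I(W;X_0)-I(W;X_0\mid v)=H(W)-H(W\mid v)=I(W;v).
\]
Lemma~\ref{rescale} now shows that conditioning on $W$ lowers $H_0$ by at least $I(W;v)-\xi$, and lowers $H_j$ by at least $I(W;X_j)-\xi$ for $j\in[k]$. It lowers $H$ by $I(W;v)\leq\log k$. Therefore
\[
\Psi(v)-\Psi(v\mid W)\geq\frac1{800k}-\frac{2\eta}3\log k-3\xi=\frac1{800k}-\frac1{900k}-3\xi.
\]
For small $\xi$ this again contradicts \eqref{nogain}.
\end{proof}

Applying Claim~\ref{bounded} to the uniform law on $V$ gives
\[
\Big(1+\frac{2\eta}3\Big)\log|V|\leq(2+\eta)\log\ell+200.
\]
We remove the constant with the lexicographic product used in \cite{gl}. Order $V^t$ and $[\ell]^t$ lexicographically, and apply each $a_j$ coordinatewise. The hypothesis of the theorem still holds, as we see by looking at the first position in which two elements of $V^t$ differ. So the last inequality holds with $|V|^t$ and $\ell^t$ in place of $|V|$ and $\ell$. Dividing by $t$ and letting $t\to\infty$, we obtain
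\[
\log|V|\leq\Big(2-\frac{\eta}{3+2\eta}\Big)\log\ell\leq\Big(2-\frac1{2000k\log k}\Big)\log\ell.\qedhere
\]
\end{proof}

\end{document}
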